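\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\pow}[2]{\langle #1 \rangle^{#2}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{SPECTRAL MAPPING FOR ANTILINEAR OPERATORS\\ THROUGH ADJUGATES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huhtanen and Per\"am\"aki derived the spectral mapping theorem for
self-adjoint antilinear operators from a theory of Jacobi operators and
biradial measures. Here the theorem is obtained in a few lines, with
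no measures and no functional model. A function of an antilinear operator
$A$ has an adjugate, and the product of the two is an ordinary function of
$A^2$. The same identity determines the spectrum of a Laurent series in an
arbitrary antilinear operator. This confirms their conjecture that spectral
mapping holds with equality exactly when the spectrum of $A^2$ is
nonnegative. A short independent construction of a biradial measure with
prescribed Jacobi parameters, bounded or not, is also given.
\end{abstract}

\section{Introduction}
A real linear operator on a complex Hilbert space has a spectrum in the
complex plane, but few of the complex linear tools for locating it remain
available; see, e.g., \cite{HR,KM}. For functions of an antilinear operator
$A$, the right setting was found by Huhtanen and Per\"am\"aki \cite{HP}. They
pair the operator $f(A)=u(A^2)+v(A^2)A$ with the biradial function
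$$\hat f(\lambda)=u(|\lambda|^2)+v(|\lambda|^2)\lambda .$$
Their main theorem \cite[Theorem 2.7]{HP} states that
\begin{equation}\label{main}
\sigma(f(A))=\hat f(\sigma(A))
\end{equation}
whenever $A$ is bounded and self-adjoint and $u,v$ are continuous on
$\sigma(A^2)$. In this paper \eqref{main} is proved using only the continuous
functional calculus of the positive semidefinite operator $A^2$.

In \cite{HP}, one inclusion in \eqref{main} is proved with approximate
eigenvectors. For the other, $A$ is split into cyclic parts, and each part is
tridiagonalized. A biradial measure is then produced through the Takagi
factorization, a weak limit and a disintegration. A density theorem turns
each part into a multiplication operator, whose resolvents are finally
estimated uniformly. We know of no other proof in the literature. The route
to the multiplication operator can be shortened with the polar form of $A$
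\cite{Ruo,Sch} or with the functional model of Pushnitski and \v{S}tampach
\cite{PS2}. It turns out, however, that no representation of $A$ is needed.

To see why, recall that the real linear map $z\mapsto az+b\overline z$ of the
plane has the adjugate $z\mapsto\overline az-b\overline z$ and the determinant
$|a|^2-|b|^2$. These classical formulae are those for the conjugate and the
norm in a quaternion algebra. They also underlie the pointwise inversion which
ends the proof in \cite{HP}. Our observation is that they apply directly to
the operator $B=f(A)$, and that the adjugate is then $-iB^*i$. It is therefore
invertible whenever $B$ is, so that the determinant decides invertibility.
Both inclusions in \eqref{main} follow at once.

Without self-adjointness, the determinant still decides invertibility, by a
different argument. This gives a formula for $\sigma(f(A))$ when $f$ is a
Laurent series. It follows that \eqref{main} holds for all such $f$ if and
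only if $\sigma(A^2)\subset[0,\infty)$, as conjectured in
\cite[Section 2]{HP}.

The Favard theorem of \cite{HP}, that every set of Jacobi parameters comes
from a biradial measure, is thus not needed for spectral mapping. Since it is
of independent interest, we give it a direct proof as well. In that part the
ingredients are known ones, chiefly the spectral data of \cite{PS1,PS2}, and
our contribution is only to shorten the way from them to the measure.

Section \ref{sec2} contains the proof of \eqref{main}, followed by the
treatment of general antilinear operators. Section \ref{sec3} deals with
biradial measures and bounded Jacobi parameters. In Section \ref{sec4} the
boundedness assumption is removed. No result of \cite{HP} is used in the
proofs.

\section{Adjugates and spectral mapping theorems}\label{sec2}
Let $H\neq\{0\}$ be a complex Hilbert space, not necessarily separable, whose
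inner product $(\cdot,\cdot)$ is linear in the first argument. Write
$\mathcal B(H)$ for the real Banach algebra of bounded real linear operators on
$H$, and identify $z\in\C$ with $zI$. An operator $A$ is antilinear if
$Az=\overline zA$ for all $z\in\C$. The spectrum $\sigma(B)$ is the set of
$z\in\C$ for which $B-z$ has no inverse in $\mathcal B(H)$. The adjoint $B^*$ is
taken in the real inner product ${\rm Re}\,(\cdot,\cdot)$. For complex linear
operators, both notions agree with the usual ones. Throughout, $A$ is
antilinear and
$$S=A^2,$$
so that $S$ is complex linear and commutes with $A$.

\subsection{Self-adjoint antilinear operators}
If $A=A^*\in\mathcal B(H)$, then $S=A^*A$ is positive semidefinite. Its
continuous functional calculus $w\mapsto w(S)$ is an isometric
$*$-homomorphism on $C(\sigma(S))$, and $w(S)$ is invertible if and only if $w$
has no zero on $\sigma(S)$ \cite[Chapters 11 and 12]{Rud}. Moreover,
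\begin{equation}\label{comm}
A\,w(S)=\overline w(S)\,A\qquad\text{for } w\in C(\sigma(S)).
\end{equation}
This is clear for polynomials, and these are dense in $C(\sigma(S))$.

\begin{definition}
For continuous $u,v:\sigma(S)\to\C$, set
$$f(A)=u(S)+v(S)A\qquad\text{and}\qquad
\hat f(\lambda)=u(|\lambda|^2)+v(|\lambda|^2)\lambda,$$
the latter for all $\lambda\in\C$ with $|\lambda|^2\in\sigma(S)$.
\end{definition}

The first assertion below is \cite[Proposition 2.15]{HR} in the self-adjoint
case. It comes out of the proof along with the second.

\begin{theorem}\label{thmmain}
Let $A\in\mathcal B(H)$ be antilinear and self-adjoint. Then
$\sigma(A)=\{\lambda\in\C:|\lambda|^2\in\sigma(A^2)\}$ and, for all continuous
$u,v:\sigma(A^2)\to\C$,
$$\sigma(f(A))=\hat f(\sigma(A)).$$
\end{theorem}

\begin{proof}
Let $B=f(A)$. By \eqref{comm} we have
$B^*=\overline u(S)+A\overline v(S)=\overline u(S)+v(S)A$. Hence
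$$B^\sharp:=-iB^*i=\overline u(S)-v(S)A .$$
In the products of $B$ and $B^\sharp$ the antilinear terms cancel, again by
\eqref{comm}, leaving
\begin{equation}\label{adj}
BB^\sharp=B^\sharp B=d(S),\qquad\text{where } d(t)=|u(t)|^2-t|v(t)|^2 .
\end{equation}
If $d(S)$ is invertible, then $B$ has a left and a right inverse. If $B$ is
invertible, then so is $B^\sharp=-iB^*i$, and hence so is $d(S)$. Thus $B$ fails
to be invertible exactly when $d$ has a zero on $\sigma(S)$. With $u-z$ in place
of $u$, this reads
\begin{equation}\label{circles}
z\in\sigma(f(A))\iff |z-u(t)|=\sqrt t\,|v(t)|\ \text{ for some }t\in\sigma(S).
\end{equation}
The choice $u=0$, $v=1$ gives the formula for $\sigma(A)$. For general $u,v$ and
fixed $t$, the solutions $z$ of the equation in \eqref{circles} are precisely
the numbers $u(t)+v(t)\lambda=\hat f(\lambda)$ with $|\lambda|^2=t$.
\end{proof}

The norm formula \cite[Corollary 2.8]{HP} does not require a model either.

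\begin{corollary}
With $A$ and $f$ as in Theorem \ref{thmmain},
$$\norm{f(A)}=\max_{\lambda\in\sigma(A)}|\hat f(\lambda)|
=\max_{z\in\sigma(f(A))}|z| .$$
\end{corollary}

\begin{proof}
Let $B=f(A)$. Both maxima equal
$m=\max_{t\in\sigma(S)}(|u(t)|+\sqrt t\,|v(t)|)$, and $m\le\norm B$ by the
Neumann series. By \eqref{comm},
$$B^*B=(|u|^2+t|v|^2)(S)+(2\overline uv)(S)A,$$
so Theorem \ref{thmmain} places $\sigma(B^*B)$ in the disc $|z|\le m^2$. If
$x_n$ are unit vectors with $\norm{Bx_n}\to\norm B$, then
$$\norm{B^*Bx_n-\norm B^2x_n}^2\le2\norm B^4-2\norm B^2\norm{Bx_n}^2\to0.$$
Hence $\norm B^2\in\sigma(B^*B)$, and $\norm B\le m$.
\end{proof}

\subsection{General antilinear operators}
Now let $A\in\mathcal B(H)$ be any antilinear operator.

\begin{definition}
A Laurent series $f(\lambda)=\sum_kc_k\lambda^k$ is admissible for $A$ if
$\sum_k|c_k|\,\norm{A^k}<\infty$, negative powers being allowed only when $A$ is
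invertible. Then $f(A)=\sum_kc_kA^k$.
\end{definition}

This covers every series which passes the root test used in \cite{HP} to
define $f(A)$. Put
$$u(t)=\sum_kc_{2k}t^k,\qquad v(t)=\sum_kc_{2k+1}t^k,$$
and let $\overline u,\overline v$ be the series with conjugated coefficients.
They all converge absolutely on $\sigma(S)$, since
$|t|^k\le\norm{S^k}\le\norm{A^k}^2$ there. As before,
$\hat f(\lambda)=u(|\lambda|^2)+v(|\lambda|^2)\lambda$.

\begin{theorem}\label{thmgen}
Let $A\in\mathcal B(H)$ be antilinear and let $f$ be admissible for $A$. Then
$z\in\sigma(f(A))$ if and only if
\begin{equation}\label{general}
(u(t)-z)(\overline u(t)-\overline z)=t\,v(t)\overline v(t)
\qquad\text{for some }t\in\sigma(A^2).
\end{equation}
\end{theorem}

\begin{proof}
After changing $c_0$, we may assume $z=0$. Let $W=\sum_kc_{2k+1}A^{2k+1}$ and
$$B=f(A)=u(S)+W,\qquad B^\sharp=\overline u(S)-W .$$
Since $Wu(S)=\overline u(S)W$ and $W\overline u(S)=u(S)W$, we again have
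$$BB^\sharp=B^\sharp B=u(S)\overline u(S)-W^2=d(S),\qquad
\text{where } d=u\overline u-tv\overline v .$$
Here $D=d(S)$ is an absolutely convergent series in $S$ with real coefficients.
Applying the characters of a maximal commutative algebra of bounded complex
linear operators containing $S$ gives $\sigma(D)=d(\sigma(S))$
\cite[Chapter 11]{Rud}. So we must show that $B$ is invertible if and only if $D$
is. If $D$ is invertible, then $B$ has a left and a right inverse.

Suppose $B$ is invertible and $D$ is not. The operators in $\mathcal B(H)$
commuting with $D$ form a closed real algebra $\mathcal R$. It contains $A$, the
complex scalars, $B$, $B^\sharp$ and $B^{-1}$. Let $\mathcal I$ be the closure of
$D\mathcal R$, a two-sided ideal of $\mathcal R$. No product $DX=XD$ is
invertible, and the invertible operators form an open set. Hence $\mathcal I$
contains no invertible operator.

Now $B^\sharp=DB^{-1}$ lies in $\mathcal I$. So do its complex linear and
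antilinear parts $\frac12(B^\sharp\mp iB^\sharp i)$, which are $\overline u(S)$
and $-W$. Therefore
$$A=B^{-1}(u(S)+W)A=B^{-1}(A\overline u(S)+WA)\in\mathcal I .$$
In particular, $A$ is not invertible and $f$ is a power series. It follows that
$B-c_0$ and $B^\sharp-\overline{c_0}$ belong to $\mathcal I$. The latter gives
$\overline{c_0}\in\mathcal I$, so $c_0=0$. The former then gives
$B\in\mathcal I$, a contradiction.
\end{proof}

The inclusion in the next statement is the Laurent series case of
\cite[Theorem 2.6]{HP}. The condition for equality is the one conjectured in
\cite{HP}, where necessity and the finite dimensional case were noted.

\begin{corollary}
Let $A\in\mathcal B(H)$ be antilinear. Then
$\hat f(\sigma(A))\subset\sigma(f(A))$ for every admissible $f$. Equality holds
for every admissible $f$ if and only if $\sigma(A^2)\subset[0,\infty)$.
\end{corollary}

\begin{proof}
For $f(\lambda)=\lambda$, Theorem \ref{thmgen} gives
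$\sigma(A)=\{\lambda:|\lambda|^2\in\sigma(S)\}$. For $t\ge0$, the equations in
\eqref{general} and \eqref{circles} are equivalent. Hence the nonnegative points
of $\sigma(S)$ contribute exactly $\hat f(\sigma(A))$ to $\sigma(f(A))$. This
proves the inclusion, and also the equality when $\sigma(S)\subset[0,\infty)$.
Conversely, equality for $f(\lambda)=\lambda^2$, i.e., for
$\hat f(\lambda)=|\lambda|^2$, forces $\sigma(S)\subset[0,\infty)$.
\end{proof}

\begin{example}
On $\C^2$ let $A(x_1,x_2)=(-\overline{x_2},\overline{x_1})$, so that $A^2=-I$.
The operators $a+bA$ with $a,b\in\C$ form a copy of the quaternions. Condition
\eqref{general} becomes $|a-z|^2=-|b|^2$. Thus $\sigma(a+bA)$ is empty unless
$b=0$, in agreement with the invertibility of nonzero quaternions.
\end{example}

\section{Biradial measures and antilinear Jacobi operators}\label{sec3}
We first recall the notions of \cite{HP}. Let
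$\pow\lambda{2k}=|\lambda|^{2k}$ and $\pow\lambda{2k+1}=\lambda|\lambda|^{2k}$.
For a polynomial $p(\lambda)=\sum_kc_k\lambda^k$ we then have
$\hat p(\lambda)=\sum_kc_k\pow\lambda k$. These functions form the complex
vector space $\mathcal P(r2)$, with the monomials $\pow\lambda k$ as a basis.
Observe that
\begin{equation}\label{shift}
\lambda\overline{\pow\lambda k}=\pow\lambda{k+1}.
\end{equation}

\begin{definition}\label{defbir}
A Borel probability measure $\mu$ on $\C$ is symmetric biradial if there are
positive measures $\rho_+,\rho_-$ and a unimodular Borel function $\theta$ on
$[0,\infty)$ such that, for all Borel functions $g\ge0$,
$$\int_\C g\,d\mu=\int g(r\theta(r))\,d\rho_+(r)
+\int g(-r\theta(r))\,d\rho_-(r).$$
\end{definition}

Numbers $\alpha_j\in\C$ and $\beta_j>0$, $j\ge1$, are called Jacobi parameters.
Starting from $\hat p_0=1$, they generate elements of $\mathcal P(r2)$ by
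\begin{equation}\label{rec}
\beta_j\hat p_j(\lambda)=\lambda\overline{\hat p_{j-1}(\lambda)}
-\alpha_j\hat p_{j-1}(\lambda)-\beta_{j-1}\hat p_{j-2}(\lambda),
\qquad j\ge1,
\end{equation}
the last term being absent for $j=1$. By \eqref{shift}, $p_j$ has degree $j$ and
a positive leading coefficient. So if the $\hat p_j$ are orthonormal in
$L^2(\mu)$, they are the result of the Gram--Schmidt process applied to the
monomials. In that case $\mu$ is said to have the Jacobi parameters
$\alpha_j,\beta_j$.

For the sake of Section \ref{sec4}, the operator in the next proposition may be
unbounded. Its domain is a dense complex subspace, and self-adjointness refers
to ${\rm Re}\,(\cdot,\cdot)$. Using the symmetry for the pairs $y,z$ and $iy,z$
gives
\begin{equation}\label{sym}
(y,Az)=\overline{(Ay,z)}\qquad\text{for } y,z\in\dom A.
\end{equation}
We use the spectral theorem: a self-adjoint operator equals $\int s\,dE(s)$ for a
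unique projection valued measure $E$ on $\R$ \cite[Chapter 13]{Rud}. By
complexification, it holds in real Hilbert spaces too.

The measures $\nu$ and $\eta$ in the proof amount to the spectral data
$(\nu,\psi)$ of \cite{PS1,PS2}, through $d\eta=\psi\,d\nu$; see also \cite{GPT}.
Dividing the mass of a circle between two antipodal points is an idea from
\cite{HP}.

\begin{proposition}\label{propmeas}
Let $A$ be antilinear and self-adjoint, and let $x$ be a unit vector in the
domain of every power of $A$. There is a symmetric biradial measure $\mu$ with
$\int|\lambda|^k\,d\mu<\infty$ for all $k\geq 0$ such that the complex linear map
$$T:\mathcal P(r2)\to H,\qquad T\hat p=p(A)x,$$
is isometric for the inner product of $L^2(\mu)$. It satisfies
$T(\lambda\overline{\hat p})=AT\hat p$. If $A$ is bounded, then $\mu$ is
supported in $\sigma(A)$.
\end{proposition}

\begin{proof}
Let $E$ be the spectral measure of $A$ in the real Hilbert space $H$. From
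$i^{-1}Ai=-A$ and uniqueness we get $i^{-1}E(\Delta)i=E(-\Delta)$. Hence the
spectral projections $P(\Delta)=E(\Delta\cup-\Delta)$ of $|A|$, where
$\Delta\subset[0,\infty)$, are complex linear. They commute with the contraction
$V=\sgn(A)$. Define measures on $[0,\infty)$ by
$$\nu(\Delta)=(P(\Delta)x,x),\qquad\eta(\Delta)=(P(\Delta)Vx,x).$$
Then $|\eta(\Delta)|=|(VP(\Delta)x,P(\Delta)x)|\le\nu(\Delta)$, so the total
variation satisfies $|\eta|\le\nu$. Let $\mu$ be given by Definition
\ref{defbir} with
$$d\eta=\theta\,d|\eta|,\qquad\rho_\pm=\tfrac12(\nu\pm|\eta|).$$
Its image under $\lambda\mapsto|\lambda|$ is the probability measure $\nu$, and
$$\int\pow\lambda k\,d\mu=
\begin{cases}
\int r^k\,d\nu=(|A|^kx,x),&k\text{ even},\\[2pt]
\int r^k\,d\eta=(|A|^kVx,x),&k\text{ odd}.
\end{cases}$$
In both cases this equals $(A^kx,x)$. We have proved the case $l=0$ of
$$\int\pow\lambda k\overline{\pow\lambda l}\,d\mu=(A^kx,A^lx).$$
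Replacing $(k,l)$ with $(k+1,l-1)$ conjugates both sides, by \eqref{shift} and
\eqref{sym}. So the identity holds for all $k,l\ge0$, and $T$ is isometric. The
relation $T(\lambda\overline{\hat p})=AT\hat p$ follows from \eqref{shift}. If $A$
is bounded, then $\nu$ is carried by $\{r\ge0:r^2\in\sigma(A^2)\}$, so $\mu$ is
supported in $\sigma(A)$ by Theorem \ref{thmmain}.
\end{proof}

This yields the Favard theorem \cite[Theorem 3.13]{HP} immediately.

\begin{theorem}\label{favard}
Any bounded sequences $\alpha_j\in\C$, $\beta_j>0$ are the Jacobi parameters of a
compactly supported symmetric biradial measure.
\end{theorem}

\begin{proof}
Define an antilinear operator on $l^2$ by its action on the standard basis,
\begin{equation}\label{jac}
Ae_j=\beta_{j-1}e_{j-1}+\alpha_je_j+\beta_je_{j+1},\qquad j\ge1,
\end{equation}
the first term being absent for $j=1$. It is bounded, and it is self-adjoint
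because $(Ae_j,e_k)=(Ae_k,e_j)$. Apply Proposition \ref{propmeas} with $x=e_1$.
Comparing \eqref{rec} with \eqref{jac} gives $T\hat p_j=e_{j+1}$ by induction.
Since $T$ is isometric, the $\hat p_j$ are orthonormal in $L^2(\mu)$.
\end{proof}

The multiplication model \cite[Theorem 3.14]{HP} follows too, without passing
through Jacobi parameters.

\begin{corollary}\label{model}
In Proposition \ref{propmeas}, suppose that $A$ is bounded and that the vectors
$p(A)x$ are dense in $H$. Then $T$ extends to a unitary map $L^2(\mu)\to H$, and
$T^{-1}ATg=\lambda\overline g$ for all $g\in L^2(\mu)$.
\end{corollary}

\begin{proof}
It suffices to show that $\mathcal P(r2)$ is dense in $L^2(\mu)$. Polynomials in
$r^2$ are dense in $L^2(\nu)$, so the closure of $\mathcal P(r2)$ contains
$a(|\lambda|)+b(|\lambda|)\lambda$ for all bounded Borel functions $a,b$. Almost
everywhere with respect to $\mu$ we have
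$\lambda^2=|\lambda|^2\theta(|\lambda|)^2$ and
$\overline\lambda=\theta(|\lambda|)^{-2}\lambda$. Hence every polynomial in
$\lambda$ and $\overline\lambda$ agrees almost everywhere with a function of this
form. Such polynomials are dense by the Stone--Weierstrass theorem.
\end{proof}

\begin{example}
Given finitely many parameters $\alpha_1,\dots,\alpha_n$ and
$\beta_1,\dots,\beta_{n-1}$, use \eqref{jac} on $\C^n$ with $\beta_n=0$. The proof
of Theorem \ref{favard} shows that $\hat p_0,\dots,\hat p_{n-1}$ are orthonormal
and that the right-hand side of \eqref{rec} vanishes in $L^2(\mu)$ for $j=n$. By
Corollary \ref{model}, $L^2(\mu)$ has dimension $n$. Thus $\mu$ consists of exactly
$n$ point masses.
\end{example}

\section{Unbounded Jacobi parameters}\label{sec4}
In \cite[Section 4]{HP} the unbounded case rests on a solvability theorem for a
complex moment problem. It can instead be reduced to Proposition
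\ref{propmeas} by doubling the space. This standard device was applied to
non-self-adjoint Jacobi matrices in \cite{PS1} and, in the unbounded case, in
\cite{ELY}.

\begin{theorem}
Any sequences $\alpha_j\in\C$, $\beta_j>0$ are the Jacobi parameters of a
symmetric biradial measure with finite moments.
\end{theorem}

\begin{proof}
Formula \eqref{jac} defines an antilinear operator $A_0$ on the finitely
supported sequences, symmetric for ${\rm Re}\,(\cdot,\cdot)$. Its closure $A_1$
and the adjoint $A_1^*$ are antilinear extensions of $A_0$. Since
$A_1^{**}=A_1$, the antilinear operator
$$A=\begin{bmatrix}0&A_1^*\\A_1&0\end{bmatrix},\qquad
\dom A=\dom A_1\oplus\dom A_1^*,$$
is self-adjoint in $l^2\oplus l^2$. For finitely supported $y$ we have
$A(y\oplus y)=A_0y\oplus A_0y$. So the orthonormal vectors
$e_j'=(e_j\oplus e_j)/\sqrt2$ satisfy \eqref{jac} and lie in the domain of every
power of $A$. Apply Proposition \ref{propmeas} with $x=e_1'$. As before,
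$T\hat p_j=e_{j+1}'$, and the $\hat p_j$ are orthonormal in $L^2(\mu)$.
\end{proof}

\end{document}
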